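\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\Ccal{{\mathcal C}}
\def\Dcal{{\mathcal D}}
\def\Ecal{{\mathcal E}}
\def\Fcal{{\mathcal F}}
\def\Hcal{{\mathcal H}}
\def\Jcal{{\mathcal J}}
\def\Mcal{{\mathcal M}}
\def\Ocal{{\mathcal O}}
\def\Scal{{\mathcal S}}
\def\Tcal{{\mathcal T}}
\def\Wcal{{\mathcal W}}
\def\eps{\epsilon}
\newcommand\spec{\operatorname{Spec}}
\newcommand\cd{\operatorname{cd}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\title[The cohomological dimension of the trigonal locus]{The trigonal locus has no affine stratification of bounded depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

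\begin{document}

\begin{abstract}
We prove that for $g\ge 20$ the trigonal locus in $\Mcal_g$ has cohomological dimension at least $\lfloor g/10\rfloor$. So for $g\ge 30$ it has no affine stratification of depth $2$, which answers a question of Fontanari and Looijenga. The same bound holds for every double ramification locus of degree at least $3$, although these loci are quasi-affine, and for every member of the flags of Arbarello and Diaz except the hyperelliptic locus. The main step is to show that for $g\ge 9$ the nonhyperelliptic trigonal curves with a point of total ramification make up a variety on which every regular function is constant.
\end{abstract}
\maketitle

\section*{Introduction}

An \emph{affine stratification of depth $n$} of a variety $X$ is a filtration $X=X_0\supset\cdots\supset X_n\supset X_{n+1}=\emptyset$ by closed subsets whose successive differences are affine. Its existence implies that the cohomological dimension $\cd(X)$ for quasi-coherent sheaves is at most $n$ (\cite{RV}, \S 4). Looijenga's conjecture that the moduli space of curves $\Mcal_g$ has such a stratification of depth $g-2$ accounts at once for the theorem of Diaz \cite{Diaz} on complete subvarieties and for that of Harer \cite{Harer} on homology. Fontanari and Looijenga \cite{FL} proved it for $g\le 5$, and in that range Fontanari and Pascolutti \cite{FP} even found a covering by $g-1$ affine open subsets. The depth cannot be lowered, by a theorem of Fullarton and Putman \cite{FuP}.

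In a stratification of $\Mcal_g$ of depth $g-2$, the closure $X$ of a stratum must satisfy
\begin{equation}\label{eq:expected}
\cd(X)\le \dim X-(2g-1).
\end{equation}
The classical candidates for $X$ are defined by the existence of a special rational function. They are the $d$-gonal locus, Arbarello's locus $\Wcal_{g,d}$ of curves having a function of degree $\le d$ with a single pole \cite{Arb}, and the loci of Diaz \cite{Diaz}, where the number of distinct zeros is bounded as well. Arbarello and Mondello \cite{AM} showed that the differences $\Wcal_{g,d}\setminus\Wcal_{g,d-1}$ are almost never affine. That leaves the possibility that these loci satisfy \eqref{eq:expected} and only need to be cut up in another way. The first test is the trigonal locus $\Tcal_g$, which has dimension $2g+1$ and contains the hyperelliptic locus $\Hcal_g$. The paper \cite{FL} ends by asking whether $\Tcal_g$ has an affine stratification of depth $2$, as it does for $g=5$. Intersection theory gives no objection: by Canning and Larson \cite{CL}, the rational Chow groups of $\Tcal_g$ vanish in codimension $>2$.

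We show that the answer is no, and that the failure grows linearly with the genus:
\[
\cd(\Tcal_g)\ge \lfloor g/10\rfloor\qquad\text{for } g\ge 20
\]
(Theorem \ref{thm:trigonal}). The order of growth is the right one, since $\cd\le\dim$. The same inequality holds for all the classical candidates other than $\Hcal_g$, so that those of dimension less than $2g-1+\lfloor g/10\rfloor$ cannot occur in any affine stratification of $\Mcal_g$ of depth $g-2$. It also holds for every double ramification locus of degree at least $3$ (Theorem \ref{thm:DR}). These loci are quasi-affine, which is the property behind the theorem of Diaz and behind Looijenga's vanishing theorem for the tautological ring \cite{Loo}. Their analogues for differentials, the strata of infinite area, are affine by a theorem of Chen \cite{Chen}.

All this is derived from one fact about triple covers: for $g\ge 9$, every regular function on $\Wcal_{g,3}\setminus\Hcal_g$ is constant (Corollary \ref{cor:arbarello}). In particular this stratum is not quasi-affine, contrary to a parenthetical remark in the introduction of \cite{FL}. The proof plays two estimates against each other. A nonconstant function would have a pole along the nodal curves, and from its leading coefficient we extract a form of very negative weight in genus $g-1$. On the other hand, integration against $\lambda_{g-1}\lambda_{g-2}$ shows that in genus $g-1$ the weight can only be slightly negative, because a Jacobian has exponentially more points of order $3$ than of order $2$. The use of this Hodge class goes back to Faber \cite{Faber} and the comparison of torsion loci to Looijenga \cite{Loo}. We then glue $m$ triple covers of genus $9$ into a given cover and find that their contributions to the cohomological dimension add up.

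We do not decide the question of \cite{FL} for $6\le g\le 29$, and we do not expect the constant $1/10$ to be optimal. Nor do our results decide Looijenga's conjecture for $\Mcal_g$ itself, in either of its forms.
\\

The first section collects what we need about triple covers and Hodge integrals. The second treats the covers with a single pole, the third the double ramification loci, and the last one the subvarieties of $\Mcal_g$.
\\

The base field is $\CC$ and Chow groups have rational coefficients. Moduli spaces are coarse ones, except that cycles and line bundles are taken on the corresponding stacks.
\\

\emph{Notation.} Unless we call it nodal, a curve is nonsingular, connected and projective. The \emph{branch polynomial} of a nonconstant rational function $f$ on a curve $C$ is
\[
D_f(X)=\prod_{y\in C,\ f(y)\ne\infty}\big(X-f(y)\big)^{e_y-1},
\]
where $e_y$ is the ramification index. We write $P_b$ for the affine space of monic polynomials of degree $b$.
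\\

We shall often use that $\cd(X')\le\cd(X)$ when there is an affine morphism $X'\to X$. Our lower bounds come from the following consequence.

\begin{lemma}\label{lemma:cone}
Let $A=\oplus_{w\ge 0}A_w$ be a finitely generated graded domain with $A_0=\CC$, let $o$ be the vertex of $Y=\spec A$ and let $U\subset Y$ be a $\GG_m$-invariant open subset that is not affine. Let $V$ be a Zariski open subset of an affine variety $Z$. If there is a holomorphic map germ $\gamma:(Y^m,o^m)\to Z$ such that $\gamma^{-1}V=U^m$ near $o^m$, then $\cd(V)\ge m$.
\end{lemma}
\begin{proof}
By Serre's criterion $i:=\cd(U)$ is positive. As $U$ is quasi-affine, every quasi-coherent sheaf on it is a quotient of a free one, and so $H^i(U,\Ocal)\ne 0$. The K\"unneth formula gives $M:=H^{mi}(U^m,\Ocal)\ne 0$. This is a graded module over $A^{\otimes m}$, so its localization at the vertex is non-zero. The analytic local ring $B$ of $Y^m$ at the vertex is faithfully flat over the algebraic one. Hence the preimage $U_B$ of $U^m$ in $\spec B$ has $H^{mi}(U_B,\Ocal)=M\otimes B\ne 0$.

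The germ $\gamma$ defines a morphism $\spec B\to Z$, and by the analytic Nullstellensatz the preimage of $V$ is $U_B$. So $U_B\to V$ is an affine morphism and $\cd(V)\ge mi\ge m$.
\end{proof}

\section{Some results valid in every genus}

\subsection*{Triple covers with a single pole}
We use the classical description of Hurwitz spaces; see \cite{Fulton} and \cite{ACG}, Ch.~XXI. The pairs $(C,f)$ with given genus and given orders of the poles (and, if we wish, of the zeros) form a smooth stack. At each of the remaining critical points, $f$ is up to a constant of the form $z^e$, and we get local coordinates on this stack by deforming it there to $z^e+c_2z^{e-2}+\cdots+c_e$. By Riemann's existence theorem the morphism $(C,f)\mapsto D_f$ has finite fibers.

Let $h\ge 2$ and $b=2h+2$. Denote by $U_h$ the normal variety of pairs $(C,f)$, where $C$ has genus $h$ and the polar divisor of $f$ is of the form $3p$. A pair with a simple branch point has no automorphisms. The morphism $U_h\to P_b$ is an unramified covering over the polynomials without multiple roots. Let $Y_h=\spec A_h$ be the normalization of $P_b$ in $U_h$. By Zariski's main theorem it contains $U_h$ as an open subset.

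A \emph{form of weight $w$} on $U_h$ is a regular function $\varphi$ with
\[
\varphi(C,\alpha f+\beta)=\alpha^w\varphi(C,f)\qquad(\alpha\in\CC^\times,\ \beta\in\CC).
\]
For example, the discriminant $\delta_h\in A_h$ of $D_f$ is a form of weight $b(b-1)$. The scalings $f\mapsto\alpha f$ make $A_h$ a graded ring without elements of negative weight.

\begin{lemma}\label{lemma:branch}
The variety $U_h$ is irreducible, and so is the variety of pairs $(C,f)\in U_h$ endowed with a critical point other than the pole.

The divisor of $\delta_h$ on $Y_h$ is $3\overline K+N$, where $K\subset U_h$ is the reduced locus on which $f$ has a second point of total ramification and $N$ is the reduced divisorial part of $Y_h\setminus U_h$. A general point of $N$ is given by a pair of genus $h-1$ in which two points of an unramified fiber have been identified to a node. A local equation for $N$ at this point is $(x_1-x_2)^2$, where $x_1,x_2$ are the two branch points that come together.
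\end{lemma}
\begin{proof}
A general fiber of $U_h\to P_b$ consists of the conjugacy classes of $b$-tuples of transpositions in $\Scal_3$ whose product is a $3$-cycle. The braid group permutes these transitively \cite{Klu}. One such tuple is $(\sigma,\dots,\sigma,\sigma')$ with $\sigma\ne\sigma'$. It is fixed by the first $b-2$ standard generators and by the cube of the last one, so its stabilizer maps onto $\Scal_b$. This proves the first assertion.

The set $Y_h\setminus U_h$ lies in the zero set of $\delta_h$, and each component of the latter dominates the discriminant hypersurface in $P_b$. The points of $Y_h$ over a polynomial with just one double root correspond to the orbits of the half twist that exchanges $x_1$ and $x_2$. If the two transpositions involved differ, then over a small disk the covers in question have the form $x_0+z^3-3uz$. Here $u$ is a coordinate on $Y_h$, its zero set is $K$, and $(x_1-x_2)^2=16u^3$. If the transpositions are equal, then over a small disk the covers consist of a single sheet and the annulus $y^2=(X-x_1)(X-x_2)$. The half twist fixes these, so that $Y_h\to P_b$ is a local isomorphism. The limit is a nodal cover, whose normalization is connected because it has a single pole. This point of $Y_h$ is not in $U_h$, as $\delta_h$ vanishes on $U_h$ only along $K$.
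\end{proof}

\subsection*{Torsion loci and Hodge integrals}
The product $\lambda_h\lambda_{h-1}$ of the two highest Chern classes of the Hodge bundle vanishes on the boundary of $\overline\Mcal_h$ \cite{Faber}, and hence on that of $\overline\Mcal_{h,1}$. We therefore have a linear form
\[
\deg: A_{2h-1}(\Mcal_{h,1})\to{\mathbb Q},\qquad \deg[X]=\int_{\overline X}\lambda_h\lambda_{h-1}.
\]
The Hodge bundle is nef \cite{Fujita}, and a product of Chern classes of a nef bundle has nonnegative degree on every subvariety (\cite{DPS}, Theorem 2.5). So $\deg$ is nonnegative on effective cycles.

For $d=2,3$, let $\Ecal_d\subset\Mcal_{h,1}$ be the reduced locus of $(C,p)$ such that $dp\sim dq$ for some $q\ne p$. Both have dimension $2h-1$, and $\Ecal_2$ is the locus of hyperelliptic curves with a Weierstrass point.

\begin{lemma}\label{lemma:torsion}
We have $\deg[\Ecal_2]>0$ and
\[
\deg[\Ecal_3]=(2h+1)\,\frac{9^h-1}{4^h-1}\,\deg[\Ecal_2].
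\]
\end{lemma}
\begin{proof}
By \cite{Loo}, $\kappa_{h-2}$ is a multiple of $[\Hcal_h]$ in $A^{h-2}(\Mcal_h)$, and by \cite{Faber}, $\kappa_{h-2}\lambda_h\lambda_{h-1}\ne 0$ on $\overline\Mcal_h$. Since $\Ecal_2$ is finite over $\Hcal_h$, its degree is non-zero and hence positive.

Let $\Ccal_h^2$ be the fiber square of the universal curve and let $s:\Ccal_h^2\to\Jcal$ be the map $(C,p,q)\mapsto q-p$ to the universal Jacobian. Pull-back under multiplication by $d$ multiplies the class $[0]\in A^h(\Jcal)$ of the zero section by $d^{2h}$ \cite{DM}. So the closed substack of non-zero $d$-torsion points has class $(d^{2h}-1)[0]$. Its preimage under $s$ is the stack of functions with divisor $dq-dp$, taken up to a scalar. This is smooth of codimension $h$, so its class is $(d^{2h}-1)s^*[0]$. The proper map that forgets $q$ sends it onto $\Ecal_d$, with degree $2h+1$ for $d=2$ and with degree $1$ for $d=3$. The formula follows.
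\end{proof}

\section{The case of a single pole}

\begin{theorem}\label{thm:forms}
For $g\ge 9$, every form of weight $\le 0$ on $U_g$ is constant.
\end{theorem}

This results from the two propositions below. In both, $h\ge 2$ and $b=2h+2$.

\begin{proposition}\label{prop:lower}
Let $G$ be a non-zero form of weight $w$ on $U_h$ and let $n\ge 0$ be such that $\delta_h^nG\in A_h$. Then
\[
w\ge-\eps_hn,\qquad\text{where }\ \eps_h=\tfrac23\,b^2(b-1)\big(\tfrac49\big)^h.
\]
\end{proposition}

\begin{proposition}\label{prop:upper}
Suppose that $U_{h+1}$ carries a nonconstant form of weight $\le 0$. Then there are an integer $n\ge 1$ and a non-zero form $G$ on $U_h$ of weight $\le-(h-1)n$ such that $\delta_h^nG\in A_h$.
\end{proposition}

\begin{proof}[Proof that these imply the theorem]
We have $\eps_8=3672\,(4/9)^8<6$, and $\eps_h$ decreases for $h\ge 8$. So $\eps_h<h-1$ for all $h\ge 8$, and the form produced by Proposition \ref{prop:upper} cannot exist.
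\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\Wcal^\circ\subset\Mcal_{h,1}$ be the locus of $(C,p)$ that admit a function with polar divisor $3p$, and let $\Wcal$ be its reduced closure. It is irreducible of dimension $2h$. Since $h\ge 2$, we have $h^0(3p)=2$ everywhere on $\Wcal$, and so the spaces $H^0(\Ocal_C(3p))/\CC$ make up a line bundle $L$ on $\Wcal$. A form of weight $w$ is the same thing as a section of $L^{-w}$ over $\Wcal^\circ$.

The complement of $\Wcal^\circ$ in $\Wcal$ is the Cartier divisor $E$ on which the polar part of order three vanishes. Over $E$ a local generator of $L$ defines a family of double covers of $\PP^1$ ramified at $p$. Such families are classified by a smooth stack, so $E$ is a closed substack of the reduced stack $\Ecal_2$. Hence $\Wcal$ is smooth at the general point of $E$ and $\deg[E]\le\deg[\Ecal_2]$.

Near a general point of $E$, represent a generator of $L$ by a function
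\[
f=ez^{-3}+cz^{-2}+\cdots,
\]
where $z$ is a coordinate at $p$, $e$ is an equation for $E$ and $c$ is a unit. As $e\to 0$, one critical point of $f$ is asymptotic to $z=-3e/2c$, and its critical value grows like $e^{-2}$. The other $b-1$ critical values tend to those of the limiting double cover, which are distinct. We draw two conclusions. First, $\delta_h$ does not vanish along $E$. Second, a form of weight $v$ that lies in $A_h$ has a pole of order at most $2v$ along $E$. Indeed, it satisfies a homogeneous monic equation over $\CC[P_b]$, and so it is bounded by a constant times the $v$th power of the largest modulus of a critical value.

Put $\xi=2[E]-c_1(L)\cap[\Wcal]$, which we regard as a class on $\Mcal_{h,1}$. By Lemma \ref{lemma:branch} the divisor of $\delta_h$ on $\Wcal^\circ$ is $3\Ecal_3$. The second conclusion, applied to $\delta_h$, therefore gives
\[
b(b-1)\deg\xi\ \ge\ 3\deg[\Ecal_3]\ >\ 0 .
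\]
Both conclusions together, applied to $\delta_h^nG$, show that $G$ has a pole of order at most $2w+2nb(b-1)$ along $E$. So the class $w\xi+2nb(b-1)[E]$ is effective, and
\[
w\deg\xi\ \ge\ -2nb(b-1)\deg[\Ecal_2].
\]
With Lemma \ref{lemma:torsion} we obtain
\[
w\ \ge\ -\tfrac23\,nb^2(b-1)^2\,\frac{\deg[\Ecal_2]}{\deg[\Ecal_3]}
\ =\ -\tfrac23\,nb^2(b-1)\,\frac{4^h-1}{9^h-1}\ \ge\ -\eps_hn.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $\varphi$ be a nonconstant form of weight $w\le 0$ on $U_{h+1}$. It does not lie in $A_{h+1}$, so it has a pole along the divisor $N\subset Y_{h+1}$ of Lemma \ref{lemma:branch}. We shall get $G$ from its leading coefficient.

\smallskip
\emph{A parametrization of $N$.} Let $\Gamma$ be the normalized variety of $(C,f,x,y_1,y_2,y_3)$ with $(C,f)\in U_h$, $x\in\AA^1$ and $f^*(x)=y_1+y_2+y_3$. It is finite of degree $6$ over $U_h\times\AA^1$. It is irreducible, since its general fiber over $U_h$ is the affine part of the Galois closure of $f$. We write $D$ for the function $D_f(x)$ on $\Gamma$, which has weight $b$. Its divisor is $2(R_{12}+R_{13}+R_{23})$, where $R_{ij}$ is the locus $y_i=y_j$. Each $R_{ij}$ is finite of degree $b$ over $U_h$, and irreducible by Lemma \ref{lemma:branch}.

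Identifying $y_1$ with $y_2$ gives a dominant rational map from $\Gamma$ to $N$, which lies over the map $D_f(X)\mapsto(X-x)^2D_f(X)$. In particular $N$ is irreducible. Let $m\ge 1$ be the order of the pole of $\varphi$ along $N$, and let $\varphi_0$ be the pull-back to $\Gamma$ of the restriction of $(x_1-x_2)^{2m}\varphi$ to $N$. The discriminant of $(X-x_1)(X-x_2)Q(X)$ is that of $Q$ times $(x_1-x_2)^2Q(x_1)^2Q(x_2)^2$. So
\begin{equation}\label{eq:integral}
\delta_h^mD^{4m}\varphi_0\ \text{ is the pull-back of }\ \delta_{h+1}^m\varphi\in A_{h+1}.
\end{equation}
This shows that $\varphi_0$ is a non-zero rational function and that the left hand side is integral over $\CC[P_b][x]$. The function $\varphi_0$ has weight $w+2m$ and is invariant under simultaneous translation of $f$ and $x$.

\smallskip
\emph{The divisor of $\varphi_0$.} We claim that $\varphi_0$ is regular outside $R_{12}$ and vanishes to order at least $m$ along $R_{13}$ and $R_{23}$. As $\Gamma$ is normal, it is enough to check this at general points of divisors, where $\Gamma$ is smooth and $(C,f)$ has no automorphisms. Near such a point we smooth the node by changing the cover over a small disk. This gives a family that depends on the point of $\Gamma$ and on a small parameter $t$, and that lies in $U_{h+1}$ when $t\ne 0$.

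If $D\ne 0$ at our point, we replace the sheets through $y_1$ and $y_2$ by $y^2=(X-x)^2-t$, so that $(x_1-x_2)^2=4t$. At a general point of $R_{13}$, write $f=x_0+z^2$ near the critical point and put $u=z(y_1)$. Then $u$ is an equation for $R_{13}$. With $X=f-x_0$, the nodal cover is given over a small disk by $(z-u)(z^2-X)=0$, and we replace this by
\[
(z-u)(z^2-X)=t,\qquad\text{that is,}\qquad X=z^2-\frac{t}{z-u}.
\]
This is nonsingular for all $t\ne 0$. For $u\ne0$, the two critical points near $z=u$ give $(x_1-x_2)^2=-32ut+O(t^2)$.

In either case $t^m\varphi$ is holomorphic for $t\ne 0$ and at the general points of $t=0$, and hence everywhere. Since $\varphi_0$ is its restriction to $t=0$, multiplied by $4^m$ in the first case and by $(-32u)^m$ in the second, the claim follows. (The divisor $R_{23}$ is treated in the same way.)

Let $k$ be the order of $\varphi_0$ along $R_{12}$, which may be negative. We distinguish two cases.

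\smallskip
\emph{The case $k\ge m$.} Here $\varphi_0^2/D^m$ is regular. So the norm of $\varphi_0$ for $\Gamma\to U_h\times\AA^1$ is a non-zero polynomial in $x$ of degree at least $3mb$, whose coefficients are regular on $U_h$. Its leading coefficient $G$ is a form of weight at most
\[
6(w+2m)-3mb\ \le\ -6m(h-1).
\]
The norm of \eqref{eq:integral} lies in $A_h[x]$ and $D$ is monic in $x$, so $\delta_h^{6m}G\in A_h$. We take $n=6m$.

\smallskip
\emph{The case $k<m$.} Put $l=m-k>0$ and $\chi=\varphi_0^2/D^k$. This function is regular on $\Gamma$, is not identically zero on $R_{12}$ and vanishes to order at least $2l$ along $R_{13}$ and $R_{23}$. Let $G_0$ be the norm of $\chi|R_{12}$ for $R_{12}\to U_h$. It is a non-zero form of weight $b(2w+4m-kb)$.

We next show that $G_0$ vanishes to order at least $4l$ along $K$. Near a general point of $K$ we have $f=x_0+z^3-3uz$, with $u$ an equation for $K$. The functions $z_i=z(y_i)$ have sum zero, and $z_1,z_2$ are part of a coordinate system on $\Gamma$. So $\chi$ is divisible by $(z_1-z_3)^{2l}(z_2-z_3)^{2l}$. On $R_{12}$ we have $(z_1,z_2,z_3)=(s,s,-2s)$ with $s^2=u$. Hence $\chi|R_{12}$ is divisible by $s^{4l}$ and its norm by $u^{4l}$. Since the divisor of $\delta_h$ on $U_h$ is $3K$, it follows that $G=G_0^3/\delta_h^{4l}$ is a form. Its weight is
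\begin{align*}
3b(2w+4m-kb)-4lb(b-1)&=6bw-b(b-4)(3m+l)\\
&\le-(h-1)(6mb+2lb).
\end{align*}

It remains to bound its pole. Let $\overline\Gamma$ be the normalization of $P_b\times\AA^1$ in $\Gamma$. By \eqref{eq:integral}, the function $\delta_h^{2m}\chi$ can have poles on $\overline\Gamma$ only along $D=0$. Every component of that divisor dominates $P_b$ and so meets $\Gamma$, where $\chi$ is regular. Thus $\delta_h^{2m}\chi$ is regular on $\overline\Gamma$. The closure of $R_{12}$ in $\overline\Gamma$ is finite over $P_b$, so $\delta_h^{2mb}G_0\in A_h$. We can therefore take $n=6mb+4l$, which is at most $6mb+2lb$.
\end{proof}

\begin{corollary}\label{cor:arbarello}
For $g\ge 9$, every regular function on $\Wcal_{g,3}\setminus\Hcal_g$ is constant, and $U_g$ is not affine.
\end{corollary}
\begin{proof}
The variety $U_g$ maps onto $\Wcal_{g,3}\setminus\Hcal_g$, and a regular function on the latter pulls back to a form of weight $0$.

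For the second assertion, let $U'\subset U_g$ be the closed subvariety on which the roots of $D_f$ have sum zero. Its homogeneous regular functions are exactly the restrictions of forms. The coefficients of $D_f$ other than the leading one have positive weight, and they have no common zero on $U'$, because no root of $D_f$ has multiplicity $>2$. If $U'$ were affine, they would generate the unit ideal. This requires non-zero forms of negative weight.
\end{proof}

\section{The double ramification loci}

Let $a=(a_1,\dots,a_r)$ be a sequence of non-zero integers with sum zero. We call the sum $d$ of its positive terms its \emph{degree}. The \emph{double ramification locus} $\Dcal_g(a)\subset\Mcal_{g,r}$ parametrizes the pointed curves on which $\sum_i a_ip_i$ is a principal divisor.

\begin{theorem}\label{thm:DR}
If $a$ has degree at least $3$ and $g\ge 20$, then $\cd(\Dcal_g(a))\ge\lfloor g/10\rfloor$.
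\end{theorem}

The condition on the degree is needed, for $\Dcal_g(2,-2)$ is finite over the affine variety $\Hcal_g$.

\begin{proof}
Put $m=\lfloor g/10\rfloor\ge 2$. Let $V$ be the variety of $(C,p_1,\dots,p_r,f)$ with $C$ of genus $g$ and $f$ a function with divisor $\sum_ia_ip_i$. On the level of stacks $V\to\Dcal_g(a)$ is a $\GG_m$-bundle, so this is an affine morphism and it suffices to prove that $\cd(V)\ge m$. The branch polynomial maps $V$ with finite fibers to an affine space. By Zariski's main theorem, $V$ is open in a variety $Z$ that is finite over this affine space. We construct the other data of Lemma \ref{lemma:cone}.

Consider the triples $(C,f,\tau)$, where $(C,f)\in U_9$ and $\tau$ is a cube root of $f$ near its pole. They have no automorphisms and form a smooth variety, of which we let $U$ be an irreducible component. The morphism $U\to U_9$ is finite and surjective. So $U$ is not affine, by Corollary \ref{cor:arbarello} and Chevalley's theorem. Let $Y$ be the normalization of $P_{20}$ in $U$. Then $U$ is the preimage of $U_9$ under $Y\to Y_9$, and the action $(f,\tau)\mapsto(\alpha^3f,\alpha\tau)$ makes $Y$ a cone as in the lemma.

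We also need a cover $f_0:C_0\to\PP^1$ of type $a$ and genus $g-9m$ with $m$ branch points $x_1,\dots,x_m\in\CC^\times$ at which the monodromy is a $3$-cycle. To get one, start from the monodromy of a function of type $a$ on $\PP^1$. As $d\ge 3$ and $m\ge 2$, there are $m$ three-cycles in $\Scal_d$ whose product is the identity. Insert these at $m$ new branch points, and then insert $g-10m$ pairs of equal transpositions. The resulting cover is connected and has genus $m+(g-10m)$. Choose $\eps>0$ so small that the closed disks of radius $2\eps$ about the $x_i$ are disjoint and contain neither $0$ nor another branch point. Over the $i$th disk there is a unique ramified component, and it has a coordinate $\zeta_i$ with $f_0=x_i+\zeta_i^3$.

Let $\Omega\subset Y$ be the neighborhood of the vertex on which all roots of the branch polynomial have modulus $<\eps$. For $(C,f,\tau)\in U\cap\Omega$, the root $\tau$ extends to a coordinate on the part $\eps<|f|<\infty$ of $C$. Given $m$ such triples $(C_i,f_i,\tau_i)$, we remove the disks $|\zeta_i|^3\le\eps$ from $C_0$ and glue in the parts $|f_i|<2\eps$ of the $C_i$ by means of $\zeta_i=\tau_i$. The result is a curve of genus $g$, on which $f_0$ and the $x_i+f_i$ fit together to a function of type $a$. This construction works in families and so defines a holomorphic map
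\[
\gamma:(U\cap\Omega)^m\to V.
\]
The branch points stay bounded, and hence $\gamma$ is bounded as a map to $Z$. Since $Y^m$ is normal, $\gamma$ extends to a holomorphic map $\Omega^m\to Z$.

It remains to see that $\gamma(y)\in V$ implies $y\in U^m$. Choose points $u_j\in(U\cap\Omega)^m$ that converge to $y$. The cover $\gamma(y)$ has no branch point in the annuli $\eps\le|X-x_i|\le 2\eps$. So over the disks about the $x_i$, all covers in $V$ close to it have the same topological type, which is that of the $\gamma(u_j)$. In particular each of them has over the $i$th disk a unique component of degree $3$, of genus $9$ and with connected boundary. Translating this component by $-x_i$ and capping it off with a disk that is totally ramified over $\infty$ gives a point of $U_9$. We thus obtain a continuous map from a neighborhood of $\gamma(y)$ in $V$ to $U_9^m$, and it sends $\gamma(u_j)$ to the image of $u_j$. So these images converge in $U_9^m$, which means that $y\in U^m$. Now Lemma \ref{lemma:cone} applies.
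\end{proof}

\section{The trigonal locus and the classical flags}

Denote by $\Tcal_g^{(2)}\subset\Mcal_g$ the locus of triple covers of $\PP^1$ with at least two points of total ramification. It has dimension $2g-1$. It lies in the $d$-gonal locus and in $\Wcal_{g,d}$ for every $d\ge 3$, and in every member of the flag of Diaz.

\begin{theorem}\label{thm:trigonal}
Let $g\ge 20$. Every locally closed subvariety $X$ of $\Mcal_g$ that contains $\Tcal_g^{(2)}$ has $\cd(X)\ge\lfloor g/10\rfloor$. In particular, an affine stratification of $\Tcal_g$ has depth at least $\lfloor g/10\rfloor$, and for $g\ge 30$ there is none of depth $2$.
\end{theorem}
\begin{proof}
We saw in the proof of Lemma \ref{lemma:torsion} that $\Dcal_g(3,-3)$ is closed in $\Ccal_g^2$, so it is proper over $\Mcal_g$. Its fibers are finite, because a curve of genus $g\ge 5$ has at most one $g^1_3$ without base points. We thus have a finite morphism $\Dcal_g(3,-3)\to X$ with image $\Tcal_g^{(2)}$, and Theorem \ref{thm:DR} gives the bound.
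\end{proof}

\begin{corollary}
Let $g\ge 20$ and let $\Mcal_g=X_0\supset\cdots\supset X_{g-2}$ be an affine stratification of depth $g-2$. Then no $X_k$ has any of the following as an irreducible component: the $d$-gonal locus with $0<2d-4<\lfloor g/10\rfloor$, or Arbarello's locus $\Wcal_{g,d}$ with $0<d-2<\lfloor g/10\rfloor$. Moreover, $X_k$ does not contain $\Tcal^{(2)}_g$ when $k>g-2-\lfloor g/10\rfloor$.
\end{corollary}
\begin{proof}
We have $\cd(X_k)\le g-2-k$, so the last assertion follows from Theorem \ref{thm:trigonal}. The complement of a nonempty affine open subset of an irreducible variety has pure codimension one. By induction, every irreducible component $X$ of $X_k$ has codimension at most $k$ in $\Mcal_g$, and so it satisfies \eqref{eq:expected}. For the $d$-gonal locus and for $\Wcal_{g,d}$, the right hand side of \eqref{eq:expected} is $2d-4$ and $d-2$ respectively. Now apply Theorem \ref{thm:trigonal} again.
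\end{proof}

\begin{question}
By \cite{FL} and Theorem \ref{thm:trigonal}, the least $g\ge 5$ for which $\Tcal_g$ has no affine stratification of depth $2$ lies between $6$ and $30$. What is it, and does $\cd(\Tcal_g)/g$ have a limit? In view of Corollary \ref{cor:arbarello}, one may also ask whether $\Wcal_{g,3}\setminus\Hcal_g$ contains a complete curve when $g$ is large.
\end{question}

\end{document}
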